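\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\PR}{\mathcal{P}_R}
\newcommand{\tK}{\tilde K}
\newcommand{\eq}{\xrightarrow{\ \simeq\ }}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}
\title[K-theory of Formal Power Series via Increasing Words]
{On the K-theory of formal power series: a short proof via increasing words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a ring, and let $\cT^\pi_R(M)$ be the ring of derived formal power series in a simplicial $R$-bimodule $M$. Lindenstrauss and McCarthy showed that the Goodwillie Taylor tower of $M\mapsto\tK(\cT^\pi_R(M))$ is $\{\Sigma W_n(R;M)\}$. We give a short proof. The tensor algebra of a suspended bimodule $BN$ is weakly equivalent to its quotient spanned by strictly increasing words. In simplicial degree $q$, the reduced K-theory of this quotient is a wedge of $q$ copies of $\tK(R\ltimes N)$, so its realization is a suspension. The argument requires neither analytic continuation nor a localization theorem.
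\end{abstract}

\maketitle

\section{Introduction}

Fix a unital ring $R$. A simplicial $R$-bimodule $M$ has a derived tensor algebra $\cT_R(M)$, whose completion $\cT^\pi_R(M)$ is the ring of formal power series in $M$. It also has an invariant $W(R;M)=\holim_n W_n(R;M)$, a version of $\mathrm{TR}$ with coefficients. The main theorem of Lindenstrauss and McCarthy's paper \cite[Theorem 3.1]{LMcC2} is an equivalence of towers
$$\Phi_n:\Sigma W_n(R;\ \ )\eq P_n\tK(\cT^\pi_R(\ \ )).$$
We reprove it, for all $R$ and all $M$, as Theorem \ref{main} below.

The idea is to find a model of the tensor algebra in which the suspension can be seen one simplicial degree at a time. A Taylor tower depends only on connected bimodules, and these are suspensions $BN$. In degree $q$, the tensor algebra of $BN$ is spanned by words in $q$ copies of $N$. Its homotopy type does not change if we keep only the words in which the copies occur in strictly increasing order. The resulting ring $A_q$ is built from $R$ by $q$ split square-zero extensions, each of which adds one copy of $\tK(R\ltimes N)$ to the K-theory. Thus $q\mapsto\tK(A_q)$ is the simplicial circle smashed with $\tK(R\ltimes N)$, and
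\begin{equation}\label{intro}
\Sigma\tK(R\ltimes N)\simeq\tK(\cT_R(BN)).
\end{equation}
The theorem then follows from the earlier calculation $\tK(R\ltimes N)\simeq W(R;BN)$ of \cite{DMcC} and \cite{LMcC1}.

\medskip
Equivalences like (\ref{intro}) go back to Waldhausen \cite{W1}. The proof in \cite{LMcC2} also starts from \cite{DMcC} and \cite{LMcC1}. It proves analyticity estimates, computes the differentials of both functors at every connected bimodule with the help of a splitting of $W(R;M\oplus N)$, and follows a specific map through these computations. Land and Tamme \cite[Theorem D]{LT} later proved (\ref{intro}) for all localizing invariants, ring spectra and bimodules. They form a Verdier quotient of an oriented fibre product of module categories, and identify the ring that describes this quotient with a pushout. Kirstein and Kremer \cite{KK} build on that method. For $M=R$, related results are obtained through topological cyclic homology in \cite{H}, \cite{BS} and \cite{McC}.

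The result of Land and Tamme is much more general than (\ref{intro}), and is independent of trace methods. But to pass from it to a statement about $W_n$ one still needs the calculation for split square-zero extensions. Our point is that this calculation, applied to the rings $A_q$ as well as to $R$, makes the remaining machinery of both proofs unnecessary. The only other facts about K-theory we use are that it is homotopy invariant and that, for nilpotent extensions, relative K-theory can be computed degreewise. No result of \cite{LMcC2} or \cite{LT} is used.

\medskip
The two lemmas in the proof rest on familiar ideas. Passing to increasing words (Lemma \ref{collapse}) is the Alexander--Whitney map; compare the passage from differential graded rings to simplicial rings in \cite{SS}. Lemma \ref{change} comes from the cyclic invariance of $\THH$, which goes back to Dennis and Waldhausen, is also used in \cite[Lemma 4.2]{LMcC2}, and is studied systematically in \cite{Ka} and \cite{KMN}. What we have not found in the literature is the degreewise splitting of $\tK(A_q)$ and its use to prove (\ref{intro}).

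The statement of the theorem does not prescribe $\Phi_n$, but in \cite{LMcC2} it is induced by $m\mapsto(1-m)^{-1}$. In Section \ref{series}, which the proof does not need, we check that our argument shows this map to be an equivalence too.

\section{Preliminaries}

As usual, a natural transformation of homotopy functors may be a zigzag whose backward arrows are natural weak equivalences. An object is \emph{$c$-connective} if its homotopy groups vanish below degree $c$.

A \emph{pair} $(R,M)$ is a simplicial ring together with a simplicial bimodule. It is \emph{discrete} if both are constant, and \emph{flat} if each $M_p$ is flat as a left $R_p$-module. We form degreewise the square-zero extension $R\ltimes M$ and the rings
$$T_R(M)=\bigoplus_{k\ge0}M^{\otimes_Rk},\qquad T^\pi_R(M)=\prod_{k\geq 0}M^{\otimes_Rk}.$$
For flat pairs these tensor powers are the derived ones, so they preserve weak equivalences of flat pairs. Put $S^1=\Delta^1/\partial\Delta^1$, $BM=M\otimes\tilde\Z[S^1]$ and $\Omega M=\mathrm{Map}_*(S^1,M)$. The evaluation map $B\Omega M\to M$ is a weak equivalence when $M$ is connected.

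To model the derived constructions over a discrete ring $R$, let $R'\to R$ be a simplicial resolution by free rings. For a simplicial $R'$-bimodule $M$, let $M'\to M$ be the diagonal of the standard resolution by free bimodules. This is a natural weak equivalence. The pair $(R',M')$ is flat, because $R'_p$ is a free abelian group. We take
$$\cT_R(M)=T_{R'}(M'),\qquad \cT^\pi_R(M)=T^\pi_{R'}(M').$$
If $M$ is connected then its $k$th derived tensor power is $k$-connective, so $\cT_R(M)\to\cT^\pi_R(M)$ is a weak equivalence.

\medskip
For an augmented $R$-algebra $A$, we write $\tK_R(A)$, or just $\tK(A)$, for the cofiber of the split injection $K(R)\to K(A)$. It is equivalent to the fiber of $K(A)\to K(R)$, and $\tK_R(R)=*$.

\begin{theorem}[{\cite{W2}; \cite[\S3.1]{DGMcC}, following \cite{G1}}]\label{degreewise}
K-theory preserves weak equivalences of simplicial rings. If $A$ is an augmented algebra over a simplicial ring $R$, and in each degree the augmentation ideal lies in the Jacobson radical (for example, is nilpotent), then there is a natural equivalence
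$$\tK_R(A)\simeq|\,q\mapsto\tK_{R_q}(A_q)\,|.$$
\end{theorem}

Let $R$ be discrete. In \cite{LMcC1}, the cyclic derived tensor product of $a$ copies of $M$ is made into a spectrum $U^a(R;M)$ with an action of $C_a$, and $W_n(R;M)$ is defined as the homotopy limit of the $U^a(R;M)^{C_a}$ for $a\le n$. We need only the following properties \cite[Lemma 2.6, Corollary 5.7]{LMcC1}. We have $W_0=*$ and $W=\holim_nW_n$, there is a natural equivalence $U^a(R;M)\simeq\THH(R;M^{\otimes^L_Ra})$, and there are natural fiber sequences
\begin{equation}\label{layers}
U^a(R;M)_{hC_a}\longrightarrow W_a(R;M)\xrightarrow{\ \res_a\ }W_{a-1}(R;M).
\end{equation}
In particular, the fiber in (\ref{layers}) is $ac$-connective if $M$ is $c$-connective.

Let $\PR$ be the category of finitely generated projective right $R$-modules. Let $\tK(R;M)$ be the reduced K-theory of the category of maps $f:P\to P\otimes_RM$ with $P\in\PR$, taken degreewise in $M$. It is a homotopy functor of $M$.

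\begin{theorem}[{\cite[Theorem 4.1]{DMcC}; \cite[Theorem 9.2]{LMcC1}}]\label{sqzero}
There are equivalences, natural in the discrete pair $(R,N)$,
$$\tK(R\ltimes N)\simeq\tK(R;BN)\simeq W(R;BN).$$
\end{theorem}

These results are usually stated with $R$ fixed, but the maps commute with extension of scalars by construction. The first matches $f$ with the automorphism $1+f$ of $P\otimes_R(R\ltimes N)$. The second sends $f$ to its smash powers $f\wedge\dots\wedge f$ in the spectra $U^a$ of the S-construction of $\PR$. These are compared with $U^a(R;\ \ )$ through the object $R\in\PR$ and the structure maps of the S-construction.

For fixed discrete $R$, Theorem \ref{sqzero} extends to simplicial $N$, because all three terms commute with realization. For the first this is Theorem \ref{degreewise}, and for the second it is the definition. For the third it holds because the $a$th fiber in (\ref{layers}) commutes with realization and is $a$-connective at $BN$.

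\medskip
Finally, we recall the Taylor tower \cite{G3} of a homotopy functor $F$ from simplicial $R$-bimodules to spectra. For a finite set $V$, let $\Gamma_V$ be the graph with two vertices, one of them the basepoint, joined by one edge for each element of $V$. Put $M*V=M\otimes\tilde\Z[\Gamma_V]$. Then
$$\sT_nF(M)=\holim_{\emptyset\ne V\subseteq\{0,\dots,n\}}F(M*V),\qquad P_nF=\hocolim_{i\ge1}\sT_n^iF,$$
and $p_n:P_nF\to P_{n-1}F$ is given by restricting the homotopy limits. The following facts are standard (compare \cite[Corollary 9.3]{LMcC1}).

\begin{prop}\label{tower}
The tower $\{P_nF,p_n\}$ depends, functorially, only on the restriction of $F$ to connected bimodules. For $F=W(R;\ \ )$ it is naturally equivalent to $\{W_n(R;\ \ ),\res_n\}$.
\end{prop}

\begin{proof}
For $V\neq\emptyset$, collapsing an edge gives a weak equivalence $M*V\to B(M^{\oplus(|V|-1)})$. So $M*V$ is connected, which proves the first claim.

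The functor $U^a$ is the diagonal of a functor that is excisive in each of $a$ variables, so it is $a$-excisive \cite[Proposition 3.4]{G2}. By (\ref{layers}), $W_n$ is therefore $n$-excisive. Also by (\ref{layers}), the fiber $E$ of $W\to W_n$ takes $c$-connective bimodules to $(n+1)c$-connective spectra for $c\geq1$. Each application of $\sT_n$ raises $c$ by one and loses at most $n$ in the homotopy limit. Hence $\sT_n^iE(M)$ is $i$-connective, and $P_nE\simeq*$. This gives equivalences $W_n\to P_nW_n\leftarrow P_nW$, which form maps of towers by the naturality of $p_n$.
\end{proof}

\section{The Main Theorem and a Corollary}

\begin{theorem}\label{main}
Let $R$ be a unital ring. There are natural transformations
$$\Phi_n:\Sigma W_n(R;\ \ )\longrightarrow P_n\tK(\cT^\pi_R(\ \ ))$$
which satisfy $\Phi_{n-1}\circ\Sigma\res_n\simeq p_n\circ\Phi_n$ and are equivalences at every simplicial $R$-bimodule. They are induced by a natural equivalence $\Sigma W(R;M)\simeq\tK(\cT^\pi_R(M))$ on connected bimodules $M$.
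\end{theorem}

\begin{cor}\label{conn}
For connected $M$, we have $\Sigma\tK(R;M)\simeq\tK(\cT_R(M))$, naturally in $M$.
\end{cor}

\begin{proof}[Proof of Corollary \ref{conn}, assuming Theorem \ref{main}]
Since $M\simeq B\Omega M$, Theorem \ref{sqzero} gives $\tK(R;M)\simeq W(R;M)$. Moreover $\cT_R(M)\simeq\cT^\pi_R(M)$.
\end{proof}

We now define the ring of increasing words. For $0\le i\le q+1$, let $x_i:[q]\to[1]$ be the monotone map that takes the value $0$ exactly $i$ times. The $q$-simplices of $S^1$ other than the basepoint are $x_1,\dots,x_q$. So for a discrete pair $(R,N)$,
$$T_R(BN)_q=T_R(Nx_1\oplus\dots\oplus Nx_q)=\bigoplus_{k\geq0}\ \bigoplus_{1\le i_1,\dots,i_k\le q}N^{\otimes_Rk}\,x_{i_1}\cdots x_{i_k}.$$
Divide by the ideal generated by the products $Nx_i\cdot Nx_j$ with $i\ge j$. The condition $i\geq j$ says that $x_i\le x_j$ pointwise, and this is preserved by simplicial operators. So these ideals form a simplicial ideal, and we get a quotient map of simplicial rings
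$$\rho:T_R(BN)\longrightarrow A=A(R,N),\qquad A_q=\bigoplus_{k\ge0}\ \bigoplus_{1\le i_1<\dots<i_k\le q}N^{\otimes_Rk}\,x_{i_1}\cdots x_{i_k}.$$
Each $A_q$ is augmented over $R$, with nilpotent augmentation ideal. We have $A_0=R$ and $A_1=R\ltimes N$. The simplicial operator $x_i^*:A_1\to A_q$ is the inclusion of $R\oplus Nx_i$.

We will use two lemmas, which are proved in Section \ref{lemmas}.

\begin{lemma}\label{collapse}
The map $\rho$ is a weak equivalence.
\end{lemma}

\begin{lemma}\label{change}
Let $R\to S$ be a map of discrete rings, and let $N$ be an $(R,S)$-bimodule which is flat as a left $R$-module. Then $n\mapsto1\otimes n$ induces an equivalence
$$\tK_R(R\ltimes N)\eq\tK_S\bigl(S\ltimes(S\otimes_RN)\bigr).$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
First let $(R,N)$ be a discrete flat pair. Since $\tK(A_0)=*$, the operators $x_i^*$ define a natural map of simplicial spectra
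\begin{equation}\label{alpha}
\alpha_q:\ S^1_q\wedge\tK(R\ltimes N)=\bigvee_{i=1}^q\tK(A_1)\longrightarrow\tK(A_q).
\end{equation}
We show by induction that each $\alpha_q$ is an equivalence, the case $q=0$ being trivial.

The words not containing $x_q$ span a subring $S=A_{q-1}$ of $A_q$. The other words end in $x_q$, so they are killed by right multiplication by any word of positive length. Therefore
$$A_q=S\ltimes(S\otimes_RNx_q),$$
where $S$ acts on the right of $N$ through its augmentation. In the cofiber sequence
$$\tK_R(A_{q-1})\longrightarrow\tK_R(A_q)\longrightarrow\tK_S(A_q),$$
the first $q-1$ summands of (\ref{alpha}) map by an equivalence to the left term, by induction. The last summand maps by an equivalence to the right term, by Lemma \ref{change}. So $\alpha_q$ is an equivalence.

Realizing, and using Theorem \ref{degreewise} and Lemma \ref{collapse}, we obtain natural equivalences
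\begin{equation}\label{key}
\Sigma\tK(R\ltimes N)\xrightarrow[\simeq]{\ \alpha\ }\tK(A(R,N))\xleftarrow[\simeq]{\ \rho_*\ }\tK(T_R(BN)).
\end{equation}
These hold for any flat pair, if we let $A(R,N)$ be the diagonal of $(p,q)\mapsto A(R_p,N_p)_q$. Indeed, $\rho$ and $\alpha$ are equivalences for each fixed $p$, and the source and target of $\alpha$ are computed degreewise by Theorem \ref{degreewise}.

Now let $R$ be discrete, let $M$ be a connected simplicial $R$-bimodule, and put $N=\Omega M$. The weak equivalence $B(N')\to BN\to M$ gives weak equivalences $M'\leftarrow(B(N'))'\to B(N')$ of flat $R'$-bimodules. Hence
$$\cT_R^\pi(M)\simeq\cT_R(M)\simeq T_{R'}(B(N')).$$
By (\ref{key}) for the pair $(R',N')$, and then Theorem \ref{sqzero},
$$\tK(\cT^\pi_R(M))\simeq\Sigma\tK(R'\ltimes N')\simeq\Sigma\tK(R\ltimes N)\simeq\Sigma W(R;BN)\simeq\Sigma W(R;M),$$
naturally in the connected bimodule $M$. By Proposition \ref{tower}, this induces an equivalence of towers
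$$\{\Sigma W_n(R;\ \ )\}\simeq\{P_n\Sigma W(R;\ \ )\}\simeq\{P_n\tK(\cT^\pi_R(\ \ ))\}$$
of functors on all simplicial $R$-bimodules. Its $n$th term is $\Phi_n$.
\end{proof}

\section{Checking that the Geometric Series Gives an Equivalence}\label{series}

Let $R\oplus I$ be a discrete augmented $R$-algebra with $I$ in the Jacobson radical. Write $G_P(R\oplus I)=1+\Hom(P,P\otimes_RI)$ for the group of automorphisms of $P\otimes_R(R\oplus I)$ that reduce to the identity of $P$. By \cite[\S1.2.5]{DGMcC} and \cite{DMcC}, there are natural models
\begin{align*}
\tK(R\oplus I)&\simeq\Bigl\{r\mapsto\bigvee_{P\in S^{(r)}\PR}BG_P(R\oplus I)\Bigr\},\\
\tK(R;M)&\simeq\Bigl\{r\mapsto\bigvee_{P\in S^{(r)}\PR}\Hom(P,P\otimes_RM)\Bigr\},
\end{align*}
where $S^{(r)}$ is the iterated S-construction. The map $\phi:\Sigma\tK(R;M)\to\tK(T^\pi_R(M))$ of \cite{LMcC2} sends the suspension of $m\in\Hom(P,P\otimes_RM)$ to the $1$-simplex $(1-m)^{-1}$. We extend the models and the map to simplicial pairs degreewise.

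\begin{prop}\label{phi}
For every flat pair $(R,N)$, the map $\phi:\Sigma\tK(R;BN)\to\tK(T^\pi_R(BN))$ is an equivalence. It agrees with (\ref{key}) up to a natural self-equivalence of the source.
\end{prop}

\begin{proof}
We may assume that the pair is discrete. Since $A_q$ has no words of length greater than $q$, the map $\rho$ extends to a weak equivalence $T^\pi_R(BN)\to A$. Fix $P$, and put $G=\Hom(P,P\otimes_RN)\cong G_P(A_1)$, so that $\Hom(P,P\otimes_RBN)=BG$. For a $q$-simplex $m=\sum m_ix_i$ of $BG$, only increasing words survive in the geometric series:
\begin{equation}\label{product}
\rho\bigl((1-m)^{-1}\bigr)=(1+m_1x_1)\cdots(1+m_qx_q).
\end{equation}

For any group $G$, let $F(G)$ be the simplicial group whose $q$-simplices are the free product of copies $G^{(1)},\dots,G^{(q)}$ of $G$, indexed by $x_1,\dots,x_q\in S^1_q$. This is Carlsson's construction \cite{C}. There are natural maps of bisimplicial sets
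$$S^1_p\wedge B_qG\xrightarrow{\ u\ }B_pF(G)_q\xleftarrow{\ v\ }B_pG\wedge S^1_q.$$
Here $v$ is induced by the inclusions of the free factors, and $u$ sends the suspension of $(g_1,\dots,g_q)$ to the $1$-simplex $g_1^{(1)}\cdots g_q^{(q)}$. For our $G$, the operators $x_i^*$ define a homomorphism $h:F(G)\to G_P(A)$. On the summand indexed by $P$ we have $\alpha=Bh\circ v$ by definition, and $\rho_*\phi=Bh\circ u$ by (\ref{product}). It therefore suffices to show that $u$ and $v$ are weak equivalences for every group $G$.

For $v$ this holds at each fixed $q$, since the classifying space of a free product is the wedge of the classifying spaces. Consequently both the source and the target of $u$, extended degreewise, preserve weak equivalences of simplicial groups. After resolving $G$, we may assume that it is free. All three spaces are then wedges of $2$-spheres. In bidegree $(1,1)$ all three are the set $G$, and $u$ and $v$ are the identity. The bisimplices given by a basis of $G$ form a basis of $H_2$ for each of the two outer spaces, and hence, through $v$, for the middle one. So $u$ is a homology isomorphism of simply connected spaces.
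\end{proof}

The construction of $P_n$ at a flat bimodule involves, up to collapsing edges of the graphs $\Gamma_V$, only bimodules $BN$ with $N$ flat. So $\phi$ itself induces an equivalence on every stage of the Taylor tower.

\section{Proofs of the Two Lemmas}\label{lemmas}

\begin{proof}[Proof of Lemma \ref{collapse}]
The map $\rho$ preserves word length, and is the identity in length $0$. In length $k\ge1$ its source is $N^{\otimes_Rk}\otimes\tilde\Z[(S^1)^{\wedge k}]$. The $q$-simplices $(x_{i_1},\dots,x_{i_k})$ of the cube $(\Delta^1)^k$ with $i_1\le\dots\le i_k$ form, as $q$ varies, one of the $k!$ copies of $\Delta^k$ that triangulate it. Those not in $\partial\Delta^k$ are the ones with $1\le i_1<\dots<i_k\le q$. So in length $k$, the map $\rho$ is induced by the map
$$(S^1)^{\wedge k}\longrightarrow\Delta^k/\partial\Delta^k$$
that collapses the complement of an open $k$-cell in a $k$-sphere. This map has degree $\pm1$. It therefore induces an isomorphism on reduced homology with coefficients in $N^{\otimes_Rk}$, and these homology groups are the homotopy groups in question.
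\end{proof}

\begin{proof}[Proof of Lemma \ref{change}]
Put $L=S\otimes_RN$, which is flat as a left $S$-module. By Theorem \ref{sqzero}, we must show that $W(R;BN)\to W(S;BL)$ is an equivalence. By (\ref{layers}), it is enough that each of the equivariant maps $U^a(R;BN)\to U^a(S;BL)$ be an equivalence of underlying spectra. Let $X$ be the $(R,S)$-bimodule $(BN)^{\otimes_Ra}$. Cancelling the inner factors of $S$ gives $(BL)^{\otimes_Sa}=S\otimes_RX$, and by flatness all these tensor products are derived. So, on passing to Eilenberg--Mac Lane spectra, our map becomes the map
$$\THH(R;X)\longrightarrow\THH(S;S\wedge_RX)$$
induced by $R\to S$ and $x\mapsto1\wedge x$.

This map is an equivalence for every $(R,S)$-bimodule spectrum $X$. Both sides commute with homotopy colimits and desuspensions in $X$, so it suffices to check the free bimodule $X=R\wedge S$. There the map is
$$\THH(R;R\wedge S)\longrightarrow\THH(S;S\wedge S).$$
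Its source and target are the bar constructions for $S\wedge_RR$ and $S\wedge_SS$, and it commutes with their augmentations to $S$, which are equivalences.
\end{proof}

\end{document}
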